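# Cycle integrals of meromorphic modular forms: integrality, and rationality over totally real fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwagenscheidt proved that the linear combinations of the meromorphic modular forms $f_{k,d}$ prescribed by weakly holomorphic modular forms have rational cycle integrals. We prove that these cycle integrals are integers whenever the coefficients of the combination are integers. For arbitrary level and twist, and for Shimura curves over $\mathbb Q$, we show that input forms with integer coefficients give denominators dividing $12$. We also extend the rationality theorem to Shimura curves over every totally real field.

## 1. Introduction

For a real binary quadratic form $x=[a,b,c]$ put $x(z)=az^2+bz+c$ and $d(x)=b^2-4ac$. If $x$ is definite, put $\operatorname{sgn}x=\operatorname{sgn}a$. Let $\langle x,x'\rangle=bb'-2ac'-2a'c$. For $k\ge2$ and $d<0$ let

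$$f_{k,d}(z)=\frac{|d|^{k-1/2}}{\pi}\sum_x x(z)^{-k},$$

summed over the positive definite integral forms of discriminant $d$. For an integral form $A$ of non-square discriminant $D>0$, with geodesic $S_A$ and stabilizer $\Gamma_A\subset\mathrm{PSL}_2(\mathbb Z)$, let

$$\mathcal C_A(f)=\int_{\Gamma_A\backslash S_A}f(z)A(z)^{k-1}\,dz .$$

If $f$ has poles on $S_A$, we take the principal value: the mean of the two integrals obtained by pushing the path to either side.

### Known results

Let $M^!_{3/2-k}$ be the Kohnen plus space of weakly holomorphic forms $g=\sum a_g(n)q^n$ on $\Gamma_0(4)$.

- Schwagenscheidt [Sch, Theorem 1.2] proved a conjecture of [LöS]. If $k\ge3$ is odd and $g\in M^!_{3/2-k}$ has rational principal part, then $\mathcal C_A(\sum_{d<0}a_g(d)f_{k,d})\in\mathbb Q$. He sketched an extension to $\Gamma_0(N)$, twists and even $k$.
- Löbrich and Schwagenscheidt [LöS, Theorems 2.1 and 2.3] bounded the denominators in terms of $k$ and $N$ for certain combinations of geodesics, and for combinations coming from Hecke relations.
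- Li and Schwagenscheidt [LiS] constructed mock theta functions with bounded denominators. Inserting them in the formula of [Sch] would bound the denominators of the cycle integrals, but would not remove them.
- The dual problem, in which one combines cycles rather than forms, is treated in [ABS], [ADKS] and [AFHI].
- A recent preprint of Du [Du] states that the corresponding combinations of Heegner cycles over $X_0(N)$ vanish in the Chow group with complex coefficients. That statement does not see torsion, which is what denominators measure.

### New results

**Theorem A.** *Let $k\ge3$ be odd, and let $g\in M^!_{3/2-k}$ satisfy $a_g(d)\in\mathbb Z$ for all $d<0$. Then for every $A$,*

$$\mathcal C_A\Big(\sum_{d<0}a_g(d)f_{k,d}\Big)\in\mathbb Z .$$

This explains why the values for $f_{9,-4}+2f_{9,-3}$ tabulated in [LöS] are all integers.

For the other results, let $F\subset\mathbb R$ be a totally real field with different $\mathfrak d$. We call the inclusion the first place. Let $V$ be an $F$-structure on the space of real binary quadratic forms such that $d(V)\subset F$ and $-d$ is positive definite at all other real places.

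Fix $\nu\in\mathbb N$ and put $Q=-d/4\nu$. Let $L\subset V$ be an $\mathcal O_F$-lattice with $Q(L)\subset\mathfrak d^{-1}$, and let $L'$ be its dual for the trace form. Let $\rho_L$ be the Weil representation of the metaplectic cover of $\mathrm{SL}_2(\mathcal O_F)$ on $\mathbb C[L'/L]$ (see [Br]).

The stabilizer of $L$ in $\mathrm{SL}_2(\mathbb R)$ is an arithmetic Fuchsian group, and every commensurability class of such groups occurs. For $m>0$ and $\mu\in L'/L$ put

$$f_{m,\mu}(z)=\frac{(4\nu m)^{k-1/2}}{2\pi}\sum_{x\in\mu+L,\ Q(x)=m}\frac{\operatorname{sgn}x}{x(z)^k}.$$

Let $A\in V$ with $D=d(A)>0$, and let $\gamma\in\mathrm{SL}_2(\mathbb R)$ be hyperbolic with $\gamma L=L$ and $\gamma A=A$. For $\gamma$-invariant $f$, define $\mathcal C_A(f)$ as above, integrating over $\langle\gamma\rangle\backslash S_A$.

When $F=\mathbb Q$ we normalize by requiring

$$A\in L',\qquad d(x)\in\mathbb Z\ \text{ and }\ d(x)\equiv0,1\pmod 4\quad\text{for all }x\in L'.\tag{1}$$

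Every even lattice of signature $(1,2)$ can be realized in this way, for instance with $\nu$ equal to its level. For a weakly holomorphic form $g=\sum a_g(m,\mu)q^m\mathfrak e_\mu$ of weight $3/2-k$ for $\bar\rho_L$, put $f_g=\sum_{m>0,\,\mu}a_g(-m,\mu)f_{m,\mu}$.

**Theorem B.** *Let $F=\mathbb Q$ and $k\ge2$, and assume (1). If $g$ is fixed by $\gamma$ and all its Fourier coefficients are integers, then $12\,\mathcal C_A(f_g)\in\mathbb Z$.*

This covers the level $N$ forms twisted by a fundamental discriminant $\Delta_0$ in [Sch, §5]. One takes $L'=\{[aN,b,c]\}$ and $\nu=N|\Delta_0|$, and applies the intertwining operator of [AE]. Its matrix entries are $0,\pm1$, and its image is $\Gamma_0(N)$-invariant.

Put $\mathbf k=(k+\frac12,\frac32,\dots,\frac32)$.

**Theorem C.** *Let $F\neq\mathbb Q$ and $k\ge2$, and let $\gamma$ act trivially on $L'/L$. There is a Hilbert cusp form $h\in S_{\mathbf k}(\rho_L)$ such that*

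$$\mathcal C_A(f_{m,\mu})-a_h(m,\mu)\in F\quad\text{for all }m,\mu .$$

*In particular, if a finite combination $\sum c(m,\mu)a(m,\mu)$ of Fourier coefficients, with $c(m,\mu)\in F$, vanishes on $S_{\mathbf k}(\rho_L)$, then all cycle integrals of $\sum c(m,\mu)f_{m,\mu}$ lie in $F$.*

For $F=\mathbb Q$, the last condition characterizes principal parts of weakly holomorphic forms. For $F\ne\mathbb Q$, Koecher's principle rules out such forms, so the proof in [Sch] does not apply.

I do not know whether $12$ is optimal in Theorem B, and Theorem C makes no claim about denominators.

**Method and credit.** Section 2 shows that the generating series of the cycle integrals is mock modular. Its shadow is the product of a Hecke theta series and a unary theta series, as found in [Sch]. Section 3 matches this shadow integrally, using Zwegers' Appell sums at torsion points. Section 4 removes the primes $2$ and $3$ with a polylogarithmic Borcherds lift as in [HM] and the exchange of variables from [Bo]. Section 5 multiplies by unary theta series, as in [LiS], and divides by them again, as in [YZZ].

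**Notation.** Throughout, $j=k-1$ and $\kappa=k+\frac12$, and $\iota\in\{0,1\}$ is congruent to $j$ modulo $2$. We write $e(x)=e^{2\pi ix}$. For $\tau\in\mathbb H^{[F:\mathbb Q]}$ we put $q^m=e(\operatorname{Tr}m\tau)$, $v=\operatorname{Im}\tau_1$ and $\Psi^{(n)}=(2\pi i)^{-n}\partial_{\tau_1}^n\Psi$. The symbol $[X^n]$ extracts a Taylor coefficient. The adjective "modular" refers only to the transformation law.

## 2. The generating series of cycle integrals

Here $F$ is arbitrary. Put $M=\nu D$ and $I=L\cap A^\perp$, and fix a nonzero $\mathcal O_F$-submodule $N\subset L\cap FA$. For $x\in V$ write

$$x=y+\frac tDA,\qquad t=\langle x,A\rangle,\qquad R=MQ(y)=\frac{t^2-d(x)D}{4}.$$

Then $y\perp A$ and $Q(x)=Q(y)-t^2/4M$. We index $N'$ by $t$. The map $\Psi\mapsto\Psi^L=\sum_{x\in L'/(I\oplus N)}\Psi_x\mathfrak e_{x+L}$ intertwines $\rho_I\otimes\rho_N$ with $\rho_L$.

In this section we assume that $\gamma$ acts trivially on $I'/I$; some power of $\gamma$ always does. After conjugating, we may take $A=[0,\sqrt D,0]$. We orient $S_A$ from $0$ to $i\infty$.

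Hecke's series

$$\vartheta=\sum_{y\in\langle\gamma\rangle\backslash I',\ Q(y)>0}\operatorname{sgn}(y)\,q^{Q(y)}\mathfrak e_y$$

is a cusp form of parallel weight $1$ for $\rho_I$. To see this, put $p_\pm=(ae^s\pm ce^{-s})/\sqrt\nu$ for $y=[a,0,c]$. The Siegel theta function $\sqrt v\sum_yp_+e^{-\pi vp_-^2}q^{Q(y)}\mathfrak e_y$ has parallel weight $1$. It decays at every cusp, because $I$ is anisotropic. Integrating over $s\in\mathbb R$ modulo $\gamma$ and using $dp_-=p_+ds$ gives $\vartheta$.

For $\mathbb C[N'/N]$-valued $\Psi$ define

$$\mathcal B(\Psi)=\sum_{2a+2b+\iota=j}\frac{j!}{a!^2(2b+\iota)!}\Big(M^a\vartheta^{(a)}\otimes(-4M)^b\Psi^{(b)}\Big)^L.\tag{2}$$

Since $(2b+\iota)!=4^bb!\,(\iota+\frac12)_b$, this is a multiple of a Rankin–Cohen bracket in $\tau_1$. So $\mathcal B$ intertwines the slash action of weight $(\iota+\frac12,\frac12,\dots,\frac12)$ for $\rho_N$ with that of weight $\mathbf k$ for $\rho_L$.

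Put $\alpha=\pi v/M$ and

$$\beta_t=\tfrac12\Big(\operatorname{sgn}t-\operatorname{erf}\Big(t\sqrt\alpha+\frac X{2\sqrt\alpha}\Big)\Big)e^{tX},\qquad \Theta^-=[X^\iota]\sum_{t\in N'}\beta_t\,q^{-t^2/4M}\mathfrak e_t .$$

Finally let

$$\Phi=(-1)^j\sum_{m>0,\,\mu}\mathcal C_A(f_{m,\mu})\,q^m\mathfrak e_\mu .$$

**Proposition 2.1.** *The series $\Phi$ converges, and $\Phi-\mathcal B(\Theta^-)$ is modular of weight $\mathbf k$ for $\rho_L$.*

For $R>0$ put $\varrho=2\sqrt R$ and $\delta=\varrho^2-t^2=4MQ(x)$. With $I_0$ the modified Bessel function, put

$$\psi_{t,\varrho}(\alpha)=j!\,[X^j]\,I_0(\varrho X)\beta_t .$$

**Lemma 2.2.** *Let $\delta>0$ and $\varepsilon=\operatorname{sgn}t$. Then*

$$\frac{(-1)^j}{\Gamma(j+\frac12)}\int_0^\infty\psi_{t,\varrho}(\alpha)e^{-\alpha\delta}\alpha^{j-1/2}d\alpha=\frac{\varepsilon^k}{2\pi}\int_{\mathbb R}\frac{ds}{(|t|+\varrho\cosh s)^k}.$$

*For $t=0$ the right side means the average over $\varepsilon=\pm1$. The integral of the absolute value on the left is $O_k(\varrho^{-k})$.*

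*Proof.* By the symmetry $(t,X)\mapsto(-t,-X)$, it suffices to treat $t\ge0$ with $\operatorname{sgn}t$ replaced by $1$. Then

$$\beta_t=e^{-X^2/4\alpha}\sqrt{\alpha/\pi}\int_0^\infty e^{-\alpha(s+t)^2-sX}ds.$$

Substituting $X=2\alpha Y$, the integral on the left becomes $\frac{j!}{2^j\sqrt\pi}[Y^j]U(Y)$, where

$$U(Y)=\int_0^\infty\!\!\int_0^\infty I_0(2\alpha\varrho Y)\,e^{-\alpha(\varrho^2+Y^2+s^2+2s(t+Y))}\,d\alpha\,ds .$$

For $|Y|\le\varrho/10$ the integrand is bounded by $e^{-\alpha(\varrho^2+s^2)/2}$. Cauchy's formula therefore justifies the interchange and gives the stated bound.

Let $R_F(a,b,c)=\frac12\int_0^\infty((u+a)(u+b)(u+c))^{-1/2}du$. Take $Y>0$ small. Use $\int_0^\infty e^{-a\alpha}I_0(b\alpha)d\alpha=(a^2-b^2)^{-1/2}$ and substitute $u=s^2+2s(t+Y)$. This gives

$$U(Y)=R_F\big((\varrho-Y)^2,(\varrho+Y)^2,(t+Y)^2\big).$$

The duplication formula [DLMF, 19.26.18] reads

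$$R_F(x^2,y^2,z^2)=2R_F(ab,ac,bc),\qquad (a,b,c)=(x+y,\,x+z,\,y+z).$$

Here $(a,b,c)=(2\varrho,\varrho+t,\varrho+t+2Y)$. Substituting $u=abc/\xi$ and then $\xi=\varrho(\cosh s-1)$, we get

$$U(Y)=\int_0^\infty\frac{d\xi}{\sqrt{\xi(\xi+a)(\xi+b)(\xi+c)}}=\int_0^\infty\frac{ds}{\sqrt{(t+\varrho\cosh s)(t+\varrho\cosh s+2Y)}} .$$

The binomial series now gives the claim. ∎

*Proof of Proposition 2.1.*

**Step 1: the shadow.** Direct differentiation gives

$$\partial_X^2\beta_t=(t^2+\partial_\alpha)\beta_t,\qquad \partial_\alpha\beta_t=-\frac{t-X/2\alpha}{2\sqrt{\pi\alpha}}\,e^{-\alpha t^2-X^2/4\alpha}.$$

Put $\tilde\vartheta=\sum_aM^a\vartheta^{(a)}X^{2a}/a!^2$. Since $\alpha^{(1)}=-1/4M$, the first identity shows that

$$H:=\mathcal B(\Theta^-)=j![X^j]\Big(\tilde\vartheta\otimes\sum_t\beta_tq^{-t^2/4M}\mathfrak e_t\Big)^L=\sum_{\substack{x\in\langle\gamma\rangle\backslash L'\\R>0}}\operatorname{sgn}(y)\,\psi_{t,\varrho}(\alpha)\,q^{Q(x)}\mathfrak e_x.\tag{3}$$

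The coefficient of $X^{2a}$ in $e^{-X^2/4\alpha}\tilde\vartheta$ is a multiple of the $a$-th Maass raising $\vartheta_a$ of $\vartheta$ in $\tau_1$ [Za, §5.2]. By the second identity, $\Omega=v^2\partial H/\partial\bar\tau_1$ is therefore a constant multiple of

$$\Big(\vartheta_{(j-\iota)/2}\otimes v^{3/2-\iota}\sum_tt^{1-\iota}e^{-\alpha t^2}q^{-t^2/4M}\mathfrak e_t\Big)^L.$$

The sum over $t$ is a unary theta series, antiholomorphic in $\tau_1$. Hence $\Omega$ is modular of weight $(\kappa-2,\frac32,\dots,\frac32)$, holomorphic in the variables other than $\tau_1$, and rapidly decreasing at the cusps. In particular $\Omega=O(v^{1-\kappa/2})$, locally uniformly in the other variables.

**Step 2: a modular preimage.** We suppress the other variables. With $d\mu$ the hyperbolic measure, put

$$K(\tau,\sigma)=\frac1{\pi(\tau-\sigma)}\Big(\frac{\sigma-\bar\sigma}{\tau-\bar\sigma}\Big)^{\kappa-1},\qquad \hat H(\tau)=\int_{\mathbb H}K(\tau,\sigma)\Omega(\sigma)\,d\mu(\sigma).$$

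The kernel is $\mathrm{SL}_2(\mathbb R)$-equivariant of weights $(\kappa,2-\kappa)$. If $2s$ is the distance from $\tau$ to $\sigma$, then

$$|K(\tau,\sigma)|\,v^{\kappa/2}(\operatorname{Im}\sigma)^{1-\kappa/2}=(2\pi\sinh s\,\cosh^{\kappa-1}s)^{-1}.$$

This is integrable on $\mathbb H$ because $\kappa>2$. So $\hat H$ is modular of weight $\mathbf k$ and is $O(v^{-\kappa/2})$. The Cauchy–Pompeiu formula gives $v^2\partial\hat H/\partial\bar\tau_1=\Omega$. Thus

$$H-\hat H=\sum a(m,\mu)q^m\mathfrak e_\mu$$

is holomorphic. It remains to identify this series with $\Phi$.

Let $b_m(v)$ be the coefficient of $q^m$ in $\hat H$. If $m\le0$, then $b_m(v)$ and the coefficient of $q^m$ in (3) both tend to $0$ as $v\to\infty$. So $a(m,\mu)=0$.

Let $m>0$. In the coordinate $\zeta=(\tau-\sigma)/(\tau-\bar\sigma)$, the function $(\tau-\bar\sigma)^\kappa K$ is a multiple of $\zeta^{-1}$, while $(\tau-\bar\sigma)^\kappa e(m\tau)$ is a power series. Integrating over circles gives

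$$\int_{\mathbb H}K(\tau,\sigma)\overline{e(m\tau)}\,v^\kappa d\mu(\tau)=0.$$

The integral operator commutes with translations, so it acts on each Fourier term of $\Omega$ separately. Fubini's theorem, applicable since $\kappa>2$, gives

$$\int_0^\infty b_m(v)e^{-4\pi mv}v^{\kappa-2}dv=0.$$

Since $4\pi mv=\alpha\delta$, equation (3) and Lemma 2.2 yield

$$(-1)^ja(m,\mu)=\frac{\delta^{k-1/2}}{2\pi}\sum_{\substack{x\in\langle\gamma\rangle\backslash(\mu+L)\\Q(x)=m}}\operatorname{sgn}(x)\,\varepsilon^k\int_{\mathbb R}\frac{ds}{(|t|+\varrho\cosh s)^k}.\tag{4}$$

Termwise integration is allowed. Indeed, the roots of these $x$ in $\mathbb H$ form finitely many orbits of a Fuchsian group, and $\varrho/\sqrt\delta$ is the hyperbolic cosine of the distance from the root to $S_A$. So there are $O(T)$ terms with $\varrho\le T$, and $\sum\varrho^{-k}$ converges.

**Step 3: the cycle integral.** Unfold $\mathcal C_A(f_{m,\mu})$ into a sum over the same $x=[a,b,c]$. We have $t=b\sqrt D$ and $\varrho=2\sqrt{Dac}$. The substitution $z=i\sqrt{c/a}\,e^{s\operatorname{sgn}x}$ turns the term of $x$ into

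$$\operatorname{sgn}(x)\frac{\delta^{k-1/2}}{2\pi}\int_{\mathbb R}\frac{ds}{(t+i\varrho\sinh s)^k}.$$

Moving the contour to $\operatorname{Im}s=-\varepsilon\pi/2$ gives the corresponding term of (4). For $t=0$ the principal value gives the average over $\varepsilon=\pm1$. ∎

## 3. Proof of Theorem B

Let $F=\mathbb Q$ and assume (1). Comparing $d(x+A)$ and $d(x-A)$ modulo $4$ shows that $t\in\mathbb Z$ and $t\equiv d(x)D\pmod2$ for $x\in L'$. Hence

$$t,R\in\mathbb Z\qquad(x\in L').$$

The bilinear form of $Q$ is $-\langle\cdot,\cdot\rangle/2\nu$, so $2\nu A\in L$. We take $N=2\nu A\mathbb Z$. Then $t$ identifies $N'/N$ with $\mathbb Z/2M\mathbb Z$.

Let $\ell\in\{3,4\}$, and let $\mathcal W$ be the set of row vectors of order $\ell$ in $(\mathbb Z/\ell)^2$. Then $\mathcal W/\pm1$ has $4$ or $6$ elements, respectively. To $\omega=(a,b)\in\mathcal W$ attach the torsion point $w=(a\tau+b)/\ell$. Let $\mathcal O\subset\mathbb C$ be any ring containing $1/\ell$ and $e(1/\ell)$.

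With $\zeta=e(z)$ we use the classical functions

$$\begin{aligned}
\mathsf x(z)&=\sum_{n\in\mathbb Z}\frac{q^n\zeta}{(1-q^n\zeta)^2}=\frac{\wp(z)}{(2\pi i)^2}-\frac{E_2}{12},\\
Z(z)&=\frac12-\frac1{1-\zeta}-\sum_{n\ge1}\Big(\frac{q^n\zeta}{1-q^n\zeta}-\frac{q^n\zeta^{-1}}{1-q^n\zeta^{-1}}\Big),\\
\phi_{-2,1}(z)&=\frac{(1-\zeta)^2}{\zeta}\prod_{n\ge1}\frac{(1-q^n\zeta)^2(1-q^n\zeta^{-1})^2}{(1-q^n)^4}.
\end{aligned}$$

The last is the weak Jacobi form of weight $-2$ and index $1$. The second is the normalized logarithmic derivative of Jacobi's theta function. It satisfies $Z(z+\tau)=Z(z)-1$ and

$$Z\Big(\frac z{c\tau+d};\frac{a\tau+b}{c\tau+d}\Big)=(c\tau+d)Z(z;\tau)+cz.$$

**Lemma 3.1.** *There are holomorphic functions $\mu_\omega:\mathbb H\to\mathbb C[N'/N]$, for $\omega\in\mathcal W$, with the following properties.*

1. *For $0\le h<2M$ we have $\mu_{\omega,h}\in q^{-h^2/4M}\mathcal O[[q^{1/\ell}]]$.*
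2. *The functions $\hat\mu_\omega=\mu_\omega-\frac{1-\iota}2\mathfrak e_0-\Theta^-$ satisfy $\hat\mu_\omega|\mathsf g=\hat\mu_{\omega\mathsf g}$ for all $\mathsf g\in\mathrm{Mp}_2(\mathbb Z)$, in weight $\iota+\frac12$ for $\rho_N$.*

*Proof.* With the sums over $t$ running over $t\equiv h\pmod{2M}$, put

$$\mathcal A(z,u)=\sum_{n\in\mathbb Z}\frac{q^{Mn^2}\zeta^{2Mn}}{1-q^ne(z-u)},\qquad\theta_{M,h}(z)=\sum_tq^{t^2/4M}\zeta^t,$$

$$R_h(u)=\sum_t\Big(\operatorname{sgn}(t+\tfrac12)-\operatorname{erf}\big(\sqrt\alpha\,(t+2M\operatorname{Im}u/v)\big)\Big)q^{-t^2/4M}e(-tu).$$

Zwegers [Zw, Chapter 3] proves that $\mathcal A-\frac12\sum_hR_h\theta_{M,h}$ transforms under $\mathrm{SL}_2(\mathbb Z)$ like a Jacobi form of weight $1$, with index $M$ in $z$ and index $-M$ in $u$.

The function $\Lambda(z)=\phi_{-2,1}(z)(\mathsf x(z)-\mathsf x(w))$ is entire, with $\Lambda(0)=1$ and $\Lambda(w)=0$. For $u$ near $0$ put

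$$\phi_\omega(z,u)=\frac{\Lambda(z)^M}{\Lambda(u)^M}\big(Z(z-u)-Z(z-w)+Z(u+w)-Z(2w)\big).$$

The alternating sum of the four arguments is zero. So the bracket is elliptic in $z$ and $w$, and has weight $1$. Hence $\phi_\omega$ obeys the same transformation law as Zwegers' function, with $\omega$ replaced by $\omega\mathsf g$.

The only poles of $\phi_\omega$ in $z$ are simple and lie at $z\equiv u$. They cancel those of $\mathcal A$. Therefore

$$\phi_\omega+\mathcal A=\sum_hm_{\omega,h}(u)\,\theta_{M,h}(z)$$

with holomorphic $m_{\omega,h}$. The vectors $(m_{\omega,h}-\frac12R_h)_h$ then transform with weight $\frac12$, index $-M$ and representation $\rho_N$, again permuting $\omega$.

Apply $(-\frac1{2\pi i}\partial_u)^\iota$ at $u=0$. This takes $\frac12(R_h)_h$ to $\Theta^-+\frac{1-\iota}2\mathfrak e_0$. Define $\mu_\omega$ to be the image of $(m_{\omega,h})_h$. This proves property 2.

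For property 1, put $e(-u)=1+T$, so that $\mu_{\omega,h}=[T^\iota]m_{\omega,h}$. Expand everything on $|\zeta|=\frac12$, for small $q$ and $T$, in the ring $\mathcal R=\mathcal O((\zeta))[[q^{1/\ell},T]]$.

We have $2\omega\ne0$, and $1-\xi\in\mathcal O^\times$ for every $\ell$-th root of unity $\xi\neq1$. So geometric series show that each of the four values of $Z$ lies in $\frac12+\mathcal R$, and that $\mathcal A$ and $\Lambda(z)$ lie in $\mathcal R$. They also show that $\Lambda(u)\in1+T\mathcal R$. Hence $\phi_\omega+\mathcal A\in\mathcal R$. Its coefficient of $\zeta^h$ is $q^{h^2/4M}m_{\omega,h}$. ∎

An *integral family* is a collection $(g_\omega)_{\omega\in\mathcal W/\pm1}$ of scalar or vector valued holomorphic functions on $\mathbb H$ such that:

- $g_\omega|\mathsf g=g_{\omega\mathsf g}$ for all $\mathsf g\in\mathrm{Mp}_2(\mathbb Z)$;
- each $g_\omega$ is meromorphic at $\infty$, with Fourier coefficients in $\mathcal O$.

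Its *trace* is $\sum_{\mathcal W/\pm1}g_\omega$.

**Proposition 3.2.** *Let $g$ be the trace of an integral family of weight $3/2-k$ for $\bar\rho_L$ whose members are fixed by $\gamma$. Then $\mathcal C_A(f_g)\in\mathcal O$.*

*Proof.* Choose $n\ge1$ such that $\gamma^n$ acts trivially on $I'/I$, and form $\mathcal B$ and $\Phi$ with $\gamma^n$. Put $\Psi_\omega=\mu_\omega-\frac{1-\iota}2\mathfrak e_0$.

By Proposition 2.1 and Lemma 3.1, the holomorphic functions

$$G_\omega=g_\omega\cdot\big(\mathcal B(\Psi_\omega)-\Phi\big),\qquad\omega\in\mathcal W,$$

satisfy $G_\omega|_2\mathsf g=G_{\omega\mathsf g}$. Here the dot is the bilinear pairing on $\mathbb C[L'/L]$. Taking $\mathsf g=-1$ gives $G_{-\omega}=G_\omega$. Hence $\sum_{\mathcal W/\pm1}G_\omega$ is a weakly holomorphic form of weight $2$ and level one, and its constant term vanishes. That is,

$$(-1)^jn\,\mathcal C_A(f_g)=\sum_{\omega\in\mathcal W/\pm1}\operatorname{CT}\big(g_\omega\cdot\mathcal B(\Psi_\omega)\big).$$

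Since $\gamma$ fixes $g_\omega$, formula (2) gives

$$g_\omega\cdot\mathcal B(\Psi_\omega)=n\sum_{\substack{x\in\langle\gamma\rangle\backslash L'\\0\le t<2M,\ R>0}}\operatorname{sgn}(y)\,g_{\omega,x}\,q^{Q(y)}\sum_{2a+2b+\iota=j}\frac{j!\,R^a}{a!^2(2b+\iota)!}(-4M)^b\Psi_{\omega,t}^{(b)}.$$

The multinomial coefficients and $R$ are integers. The exponents of $\mu_\omega$ lie in $\frac1{4M\ell}\mathbb Z$. So $\mu_\omega$ contributes coefficients in $n\mathcal O$.

The term $\frac12\mathfrak e_0$ involves only $t=0$. There $x$ and $-x$ lie in different orbits. Their contributions are equal up to sign, because the action of $-1$ gives $g_{\omega,-x}=\pm g_{\omega,x}$. So this term also contributes coefficients in $n\mathcal O$. ∎

*Proof of Theorem B.* Apply Proposition 3.2 to the constant family $g_\omega=g$. For $\ell=3$ we get $4\,\mathcal C_A(f_g)\in\mathbb Z[\frac13,e(\frac13)]$. For $\ell=4$ we get $6\,\mathcal C_A(f_g)\in\mathbb Z[\frac12,i]$. These two rings intersect in $\mathbb Z$. ∎

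## 4. Proof of Theorem A

Now $\nu=1$, $L'$ is the lattice of all integral forms, and $j\ge2$ is even. The relation $g(\tau)=g_0(4\tau)+g_1(4\tau)$ identifies $M^!_{3/2-k}$ with the weakly holomorphic forms for $\bar\rho_L$. Under this identification $f_g=\sum_{d<0}a_g(d)f_{k,d}$.

Let $\theta=(\theta_0,\theta_1)$ correspond to $\sum_{n\in\mathbb Z}q^{n^2}$. Put $\theta^\sharp=2\theta^{(1)}-\frac1{12}E_2\theta$, which has weight $\frac52$.

### 4.1 Reduction to one form

For even $w<0$, the level one space $M^!_w$ has a basis $u_n\Delta^{-n}$. Here $u_n$ is a monomial in $E_4,E_6$ of weight $w+12n$, and $n\ge1$ runs over the integers with $w+12n\in\{0,4,6,8,\dots\}$. The basis is unitriangular. So a form whose principal part has coefficients in a given ring is a combination of the basis over that ring.

**Lemma 4.1.** *If $g$ has integral principal part, then all its coefficients are integers. Moreover $g=a\theta+b\theta^\sharp$ with $a\in M^!_{-j}$ and*

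$$b=12b_0+E_4b_4+E_6b_6\in M^!_{-j-2},$$

*where $b_0,b_4,b_6$ are weakly holomorphic with integer coefficients.*

*Proof.* The determinant of $(\theta,\theta^\sharp)$ is $\Delta^{1/4}$, which has no zeros on $\mathbb H$. So $g=a\theta+b\theta^\sharp$ with weakly holomorphic $a$ and $b$. Equivalently, $g=\tilde a\,\theta+b\cdot2\theta^{(1)}$ with $\tilde a=a-E_2b/12$.

After removing $q^{1/4}$ from its second row, the matrix $(\theta,2\theta^{(1)})$ lies in $\mathrm{GL}_2(\mathbb Z[[q]])$. Hence $\tilde a$ and $b$ have integral principal parts, and so does $12a$. Thus $12a$ and $b$ have integer coordinates $a_n$ and $b'_n$ in the bases above.

Since $E_2\equiv E_4\equiv E_6\equiv1\pmod{12}$,

$$12\tilde a\equiv\sum_{n\ge1}(a_n-b'_n)\Delta^{-n}\pmod{12}.$$

The principal part of the left side is divisible by $12$, so $a_n\equiv b'_n\pmod{12}$ for all $n$. Therefore $\tilde a$ and $g$ have integer coefficients.

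The only basis element of weight $-j-2$ without a factor $E_4$ or $E_6$ is $\Delta^{-n}$ with $12n=j+2$. For this $n$ we have $a_n=0$, because $-j+12n=2$. So $12\mid b'_n$. ∎

By Lemma 4.1 and Theorem B, it remains to show $\mathcal C_A(f_g)\in\mathbb Z_{(p)}$ for $p=2,3$. Take $\ell=3$ for $p=2$ and $\ell=4$ for $p=3$. Put $\mathcal O=\mathbb Z_{(p)}[e(1/\ell)]$, so that $\mathcal O\cap\mathbb Q=\mathbb Z_{(p)}$.

The values at $z=w$ of $1$, $(\zeta\partial_\zeta)^2\mathsf x$ and $(\zeta\partial_\zeta)^4\mathsf x$ are integral families of weights $0$, $4$ and $6$. The constant terms of the last two traces are $\operatorname{Li}_{-3}(e(1/\ell))$ and $\operatorname{Li}_{-5}(e(1/\ell))$. So the traces are

$$4,\quad\tfrac13E_4,\quad-\tfrac{13}9E_6\qquad(\ell=3);\qquad\qquad6,\quad E_4,\quad-8E_6\qquad(\ell=4).$$

Thus $12$, $E_4$ and $E_6$ are traces of integral families. By Lemma 4.1, $b$ is the trace of an integral family $(b_\omega)$. The functions

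$$\xi_\omega=2\theta^{(1)}+\mathsf x(w)\theta=\theta^\sharp+(2\pi i)^{-2}\wp(w)\theta$$

also form an integral family. Hence $g-\sum b_\omega\xi_\omega=G\theta$ with $G\in M^!_{-j}$. The coefficients of $G$ lie in $\mathcal O$, since $\theta_0\in1+q\mathbb Z[[q]]$.

Expand $G$ in the basis. Each term with a factor $E_4$ or $E_6$, multiplied by $\theta$, is again the trace of an integral family. The only other possible term is a multiple of $\Delta^{-j/12}$. By Proposition 3.2, Theorem A therefore follows from the next statement.

**Proposition 4.2.** *Let $j=12r$ with $r\ge1$, let $g=\Delta^{-r}\theta$, and let $p\in\{2,3\}$. Then $\mathcal C_A(f_g)\in\mathbb Z_{(p)}$.*

### 4.2 Proof of Proposition 4.2

Write $G=\Delta^{-r}=\sum c(n)q^n$ and $\Gamma=\mathrm{SL}_2(\mathbb Z)$. In this subsection $z$ and $w$ are variables in $\mathbb H$. For an integral matrix $\mathsf m$ of positive determinant, let $J(\mathsf m,z)$ be the usual automorphy factor, and put $\mathsf m[z,w]=J(\mathsf m,z)(w-\mathsf mz)$.

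Let $\mathcal U\subset\mathbb H^2$ be the complement of the curves $w=\mathsf mz$ with $\det\mathsf m\le r$. It is connected. Let $\mathcal S$ be the group of polynomials in $\mathbb Z_{(p)}[z,w]$ of degree at most $j$ in each variable.

We work with sections over $\mathcal U$ of the sheaf of holomorphic functions modulo $\mathcal S$. Such sections obey the identity theorem, and $\Gamma\times\Gamma$ acts on them in weight $(-j,-j)$.

**Step 1: a polylogarithmic lift.** Let $\mathcal J=E_4^3/\Delta$. By [DJ, Theorem 2],

$$\mathcal K(z,w)=\frac{\Delta(w)^{r-1}E_{14}(w)}{\Delta(z)^r(\mathcal J(w)-\mathcal J(z))}=\sum_{m\ge1}\mathcal K_m(z)e(mw),$$

where $\mathcal K_m$ is the unique element of $M^!_{-j}$ of the form $e(-mz)+O(e((1-r)z))$.

Put $\mathcal K_G=\sum_{n\ge1}c(-n)\,\mathcal K|T_n$, with Hecke operators of weight $j+2$ in $w$. Its coefficient of $e(mw)$ is

$$\sum_nc(-n)\sum_{a\mid(m,n)}a^k\mathcal K_{mn/a^2}=m^k\,G|_{-j}T_m,$$

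as one sees by comparing principal parts. So for large $\operatorname{Im}w$,

$$\mathcal K_G(z,w)=\sum_{m,l\ge1}\ \sum_{n\in\mathbb Z}m^kc(mn)\,e(l(mw+nz)).$$

We have $\mathcal J'=-2\pi iE_{14}/\Delta$, and $\mathcal K$ is modular in $z$. Hence the polar part of $\mathcal K_G$ is locally the sum, over $\pm\mathsf m$, of

$$-\frac{c(-\det\mathsf m)\,J(\mathsf m,z)^j}{2\pi i\,(w-\mathsf mz)} .$$

Define

$$\mathcal F(z,w)=-\int_{i\infty}^w\mathcal K_G(z,s)(w-s)^jds.$$

By the residue theorem this is well defined modulo $\mathcal S$. It is $\Gamma$-invariant in $z$. Near any point $(z_0,w_0)\in\mathbb H^2$,

$$\mathcal F=\text{holomorphic}+\frac1{2\pi i}\sum_{\pm\mathsf m:\ \mathsf mz_0=w_0}c(-\det\mathsf m)\,\mathsf m[z,w]^j\log\mathsf m[z,w].\tag{5}$$

Put $\lambda(x)=-j!\,(2\pi i)^{-k}\operatorname{Li}_k(e(x))$. Its monodromy lies in $\sum_{n\in\mathbb Z}\mathbb Z(x-n)^j$. Termwise integration gives

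$$\mathcal F=\sum_{m\ge1}\sum_{n\in\mathbb Z}c(mn)\,\lambda(mw+nz).\tag{6}$$

Only finitely many terms have $n<0$, and $c(n)=O(e^{4\pi\sqrt{rn}})$. So (6) holds throughout the region $\operatorname{Im}z,\operatorname{Im}w>\sqrt r$.

**Step 2: exchanging the variables.** Put $e_0=\sum_{n\ge1}c(-n)\sigma_k(n)$ and

$$\mathcal E(z)=c(0)\sum_{m\ge1}\lambda(mz)+\frac{e_0}kz^k+C,\qquad\mathcal F_1=\mathcal F+\mathcal E(z).$$

Let $\mathbb G$ be the Eisenstein series of weight $k+1$ with coefficients $\sigma_k(n)$. The weight $2$ form $G\mathbb G$ has no constant term, which gives $\partial^k\mathcal E=-j!\,c(0)\,\mathbb G$.

By Bol's identity, $r_{\mathsf g}=\mathcal E|_{-j}(\mathsf g-1)$ is a polynomial of degree at most $j$ for each $\mathsf g\in\Gamma$. Let $S\in\Gamma$ be the inversion. Since $1|_{-j}(S-1)=z^j-1$, we can choose $C$ so that $r_S$ has no $z^j$ term.

As $k$ is odd, the inversion formula for $\operatorname{Li}_k$ reads $\lambda(x)-\lambda(-x)=B_k(x)/k$, with $B_k$ the Bernoulli polynomial. By (6) and the identity theorem,

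$$\mathcal F_1(z,w)-\mathcal F_1(w,z)=P:=\frac1k\Big(\sum_{m,n\ge1}c(-mn)B_k(mw-nz)+e_0(z^k-w^k)\Big).$$

The terms $z^k$ and $w^k$ cancel. Since $p\nmid k=12r+1$, the von Staudt–Clausen theorem gives $pP\in\mathcal S$.

**Step 3: making the lift invariant.** Let $\delta_{\mathsf g}$ and $\delta'_{\mathsf g}$ denote $|_{-j}(\mathsf g-1)$ in $z$ and in $w$, respectively. All equations in this step are modulo $\mathcal S$. We have

$$\delta_{\mathsf g}\mathcal F_1=r_{\mathsf g}(z),\qquad\delta'_S\mathcal F_1=r_S(w)+\delta'_SP.$$

The two operators commute, so

$$(w^j-1)\,r_{\mathsf g}(z)=(J(\mathsf g,z)^j-1)\,r_S(w)+\delta_{\mathsf g}\delta'_SP .$$

The coefficient of $w^j$ gives $r_{\mathsf g}=\delta_{\mathsf g}P_0$, where $P_0(z)=[w^j]\delta'_SP$. Note that $pP_0\in\mathcal S$.

Put $\mathcal F_2=\mathcal F_1-P_0(z)$ and $P_2=P-P_0(z)+P_0(w)$. For all $\mathsf g,\mathsf h\in\Gamma$,

$$\delta_{\mathsf g}\mathcal F_2=0,\qquad\delta'_{\mathsf h}\mathcal F_2=\delta'_{\mathsf h}P_2,\qquad\text{hence}\quad\delta_{\mathsf g}\delta'_{\mathsf h}P_2=0.$$

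Now $P_2$ lies in $p^{-1}\mathcal S/\mathcal S\cong E\otimes E$, where $E$ is the $\mathbb F_p$-space of polynomials of degree at most $j$. Over a field, the common kernel of the $\delta_{\mathsf g}\otimes\delta_{\mathsf h}$ is $E^\Gamma\otimes E+E\otimes E^\Gamma$. Write $P_2=P'+P''$ accordingly. Then $\mathcal F_3=\mathcal F_2-P'$ is invariant under $\Gamma\times\Gamma$.

**Step 4: the diagonal.** In (5), scalar matrices contribute multiples of $(w-z)^j\log(w-z)$, which tend to $0$ as $w\to z$. So, away from a discrete set of CM points, $\mathcal G(z)=\lim_{w\to z}\mathcal F_3(z,w)$ is holomorphic modulo $\mathbb Z_{(p)}[z]_{\le2j}$. It is $\Gamma$-invariant in weight $-2j$.

The non-scalar pairs $\pm\mathsf m$ with a fixed point in $\mathbb H$ correspond bijectively to pairs $(x,s)$. Here $x(z)=\mathsf m[z,z]$ is positive definite of discriminant $d$, and $s=\operatorname{tr}\mathsf m\equiv d\pmod2$. Moreover $\sum_sc((d-s^2)/4)=a_g(d)$. So the singular part of $\mathcal G$ at $z_0$ is

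$$\frac1{2\pi i}\sum_{x(z_0)=0}a_g(d(x))\,x(z)^j\log(z-z_0),$$

summed over positive definite integral $x$.

From $\partial^{2j+1}(z^j\log z)=(-1)^jj!^2z^{-k}$ and Bol's identity for $\mathrm{SL}_2(\mathbb C)$ we get

$$\partial^{2j+1}\big(x(z)^j\log(z-z_0)\big)=i\,j!^2|d|^{k-1/2}x(z)^{-k}+\text{holomorphic}.$$

Hence $f^*=\frac2{j!^2}\partial^{2j+1}\mathcal G$ is a meromorphic modular form of weight $2k$ with the same polar parts as $f_g$.

By (6) and the inversion formula, near $i\infty$ the function $\mathcal G$ is a polynomial of degree at most $k\le2j$ plus a power series in $e(z)$. So $f^*$ vanishes at the cusp, as does $f_g$. Thus $f^*-f_g$ is a cusp form.

**Step 5: periods.** Put $\{u_1,u_2\}=\sum_{n=0}^{2j}(-1)^n\partial^{2j-n}u_1\,\partial^nu_2$. This bracket is equivariant in weight $-2j$, and $\partial\{u,A^j\}=A^j\partial^{2j+1}u$.

Continue a branch of $\mathcal G$ along any path from $z_0$ to $\gamma z_0$ that avoids the singularities. The invariance of $\mathcal G$ gives

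$$\int_{z_0}^{\gamma z_0}f^*A^j\,dz=\frac2{j!^2}\{\Pi,A^j\}\qquad\text{for some }\Pi\in\mathbb Z_{(p)}[z]_{\le2j}.$$

On binary forms of degree $2j$, a linear substitution $\mathsf h$ multiplies the bracket by $(\det\mathsf h)^{2j}$. By Gauss's lemma, $A$ is a product of two linear forms over a valuation ring of $\mathbb Q(\sqrt D)$ above $p$. Let $\mathsf h$ be the adjugate of their coefficient matrix. Then $(\det\mathsf h)^2=D$ and $A\circ\mathsf h=D\cdot XY$.

It follows that $\{\Pi,A^j\}/j!^2$ is, up to sign, the middle coefficient of $\Pi\circ\mathsf h$. So this rational number is $p$-integral. The integral therefore lies in $2\mathbb Z_{(p)}$. Averaging two paths gives $\mathcal C_A(f^*)\in\mathbb Z_{(p)}$.

Together with Theorem B, this shows that all cycle integrals of the cusp form $f^*-f_g$ are rational. By Katok [Ka], a cusp form whose cycle integrals over all closed geodesics are real is zero. Hence $f^*=f_g$. This proves Proposition 4.2 and Theorem A. ∎

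## 5. Proof of Theorem C

Let $F\ne\mathbb Q$. We may replace $\gamma$ by a power, so Section 2 applies. For $n\in\mathbb N$ let $W=n\mathcal O_F$, with quadratic form $s^2$, and put

$$\eta_W=\sum_{s\in W'}s^{1-\iota}q^{s^2}\mathfrak e_s .$$

This is a holomorphic modular form of weight $(\frac32-\iota,\frac12,\dots,\frac12)$ for $\rho_W$. Its component at $1+W$ tends to $q^1$ as $n\to\infty$. So the $\eta_W$ have no common zero.

**Lemma 5.1.** *There is a holomorphic $q$-series $B$, with coefficients in $F$ and totally positive exponents, such that $\hat B=B-\Theta^-\otimes\eta_W$ is modular of weight $(2,1,\dots,1)$ for $\rho_{N\oplus W}$.*

*Proof.* The form $Q(t,s)=s^2-t^2/4M$ on $N\oplus W$ is a multiple of the norm form of $F(\sqrt M)/F$. It has signature $(1,1)$ at the first place and is positive definite at the others. By Dirichlet's unit theorem, the lattice has an $\mathcal O_F$-linear automorphism $\epsilon$ that is trivial on the discriminant group and has positive eigenvalues $\neq1$ at the first place.

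For $x=(t,s)$ let $t'$ be the first coordinate of $\epsilon x$. For an $F$-linear form $l=(\cdot,u)$ put $\mathcal D_l=l-\frac1{4\pi v}\partial_u$. Consider

$$\sum_{x\in(N\oplus W)'}\tfrac12\,\mathcal D_l\big(\operatorname{erf}(t\sqrt\alpha)-\operatorname{erf}(t'\sqrt\alpha)\big)\,q^{Q(x)}\mathfrak e_x.\tag{7}$$

The difference of error functions is Zwegers' kernel [Zw, Chapter 2]. At $v=1$, its product with $e^{-2\pi Q}$ is a Schwartz function, and it satisfies Vignéras' differential equation [Vi] with eigenvalue $0$. The operator $\mathcal D_l$ raises the eigenvalue by $1$. So (7) is the theta series of a Schwartz function of weight $2$ at the first place and of Gaussians at the others. It is therefore modular of the stated weight.

Define

$$\Xi(l)=\sum_x\tfrac12\mathcal D_l\big(\operatorname{sgn}t-\operatorname{erf}(t\sqrt\alpha)\big)q^{Q(x)}\mathfrak e_x,\qquad B(l)=\sum_x\tfrac12(\operatorname{sgn}t-\operatorname{sgn}t')\,l(x)\,q^{Q(x)}\mathfrak e_x,$$

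where $\partial_u$ is taken to kill $\operatorname{sgn}t$. Substituting $x\mapsto\epsilon^{-1}x$ in the terms with $\operatorname{sgn}t'-\operatorname{erf}(t'\sqrt\alpha)$ shows that (7) equals

$$B(l)-\Xi(l-l\circ\epsilon^{-1}).$$

If $\operatorname{sgn}t\ne\operatorname{sgn}t'$, then $x$ is nonzero and orthogonal to a negative vector at the first place. So $Q(x)$ is totally positive.

Finally, $\Theta^-\otimes\eta_W$ equals $\Xi(s)$ if $\iota=0$ and $\Xi(t)$ if $\iota=1$. Since $l\mapsto l-l\circ\epsilon^{-1}$ is bijective on $F$-linear forms, a suitable $B(l)$ works. ∎

The next lemma follows McGraw's argument [Mc].

**Lemma 5.2.** *Let $\rho$ be the Weil representation of an even $\mathcal O_F$-lattice of even rank, and let $\mathbf w=(w_1,w_2,\dots,w_2)$ be an integral weight. Then $M_{\mathbf w}(\rho)$ has a basis with Fourier coefficients in $F$.*

*Proof.* The representation factors through $\mathrm{SL}_2(\mathcal O_F/n)$ for some $n\in\mathbb N$. Let $\sigma\in\operatorname{Aut}(\mathbb C/F)$, with $\sigma(e(1/n))=e(\chi/n)$. Note that $\sigma$ fixes $\mathbf w$. For $\mathsf g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ modulo $n$, put $\mathsf g_\chi=\left(\begin{smallmatrix}a&\chi b\\\chi^{-1}c&d\end{smallmatrix}\right)$.

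By Shimura [Sh, §1], the action of $\sigma$ on Fourier coefficients preserves $M_{\mathbf w}(\Gamma(n))$, and $(f|\mathsf g)^\sigma=f^\sigma|\mathsf g_\chi$.

We also have $\rho(\mathsf g)^\sigma=\rho(\mathsf g_\chi)$. It suffices to check this on upper and lower unipotent matrices, which generate. It is clear for the upper ones. For the lower ones, the matrix entries are averages over $x$ in the discriminant group of $e(\operatorname{Tr}(-cQ(x)+(x,\mu-\mu')))$, and one substitutes $x\mapsto\chi^{-1}x$.

Hence $M_{\mathbf w}(\rho)$ is stable under $\operatorname{Aut}(\mathbb C/F)$. Its reduced echelon basis is then defined over $F$. ∎

*Proof of Theorem C.* Fix an odd integer $r>j$. For a linear functional $\varphi$ on $\mathbb C[W'/W]$, let $\eta_\varphi$, $B_\varphi$ and $\hat B_\varphi$ be the contractions with $\varphi$.

By (2), the expression $\eta_\varphi^r\,\mathcal B(B_\varphi/\eta_\varphi)$ is a polynomial over $F$ in derivatives of $\vartheta$, $B_\varphi$ and $\eta_\varphi$. It is homogeneous of degree $r$ in $\varphi$. So it equals $\varphi^{\otimes r}(Y)$ for a holomorphic $q$-series $Y$ with coefficients in $F$ and values in $\mathbb C[L'/L]\otimes\operatorname{Sym}^r\mathbb C[W'/W]$.

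We have

$$\varphi^{\otimes r}\big(Y-\mathcal B(\Theta^-)\otimes\eta_W^{\otimes r}\big)=\eta_\varphi^r\,\mathcal B(\hat B_\varphi/\eta_\varphi).$$

By Lemma 5.1 and the equivariance of $\mathcal B$, the function $Y-\mathcal B(\Theta^-)\otimes\eta_W^{\otimes r}$ is modular. Proposition 2.1 now shows that

$$G_W=\Phi\otimes\eta_W^{\otimes r}-Y$$

is a holomorphic modular form for $\rho_{L\oplus W^r}$. Since $r$ is odd, its weight is integral and Lemma 5.2 applies.

Choose an $F$-linear projection $\operatorname{pr}:\mathbb C\to\mathbb C$ with kernel $F$, and apply it to Fourier coefficients. By Lemma 5.2, $\operatorname{pr}(G_W)$ is a modular form of the same type as $G_W$.

All our series have exponents that are totally positive or zero, with bounded denominators. Such formal series form an integral domain, in which each coefficient of a product is a finite sum. Hence

$$\operatorname{pr}(G_W)=\operatorname{pr}(\Phi)\otimes\eta_W^{\otimes r}.\tag{8}$$

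For each nonzero component $\eta_{W,s}$, consider the meromorphic function $\operatorname{pr}(G_W)_{s,\dots,s}/\eta_{W,s}^r$. Cross-multiplying in (8) shows that it is independent of $W$ and $s$. Call it $h$. The same argument gives $h\otimes\eta_W^{\otimes r}=\operatorname{pr}(G_W)$, so $h$ is modular of weight $\mathbf k$ for $\rho_L$.

Since the $\eta_W$ have no common zero, $h$ is holomorphic. By Koecher's principle its Fourier series lies in our integral domain, so (8) identifies that series with $\operatorname{pr}(\Phi)$. As $\mathbf k$ is not parallel, $h$ is a cusp form.

Finally, $\Phi-h$ has coefficients in $\ker(\operatorname{pr})=F$. Thus $(-1)^jh$ is the required cusp form. ∎
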